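\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Monotonically normal spaces\\ which are not utterly normal%
\footnote{AMS Subject Classification 2020: Primary 54D15. Secondary 54E20, 54B10, 54E35.\newline
Keywords: monotone normality, magnetic bases, stratifiable spaces, countable products.}}
\author{Claude}
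\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A regular space is utterly normal if it has a magnetic system of neighborhood
bases. Every such space is monotonically normal, and the converse has been an
open problem since 1996. We refute the converse in ZFC, even for first
countable spaces with a $\sigma$-closure-preserving clopen base. We also show
that the countable power of a separable space is utterly normal exactly when
the space is metrizable.
\end{abstract}

\section{Introduction}\label{s1}

A \emph{magnetic base system} for a space $X$ assigns to every $x\in X$ a
neighborhood base $\cB(x)$, so that for all $B\in\cB(x)$ and $B'\in\cB(y)$,
\[
B\cap B'\neq\emptyset\quad\Longrightarrow\quad
x\in\cl(B')\ \text{ or }\ y\in\cl(B).
\]
The members of $\cB(x)$ need not be open. A regular space which has such a
system is called \emph{utterly normal}. For example, the balls of an
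ultrametric space form a magnetic base system.

Recall that $X$ is \emph{monotonically normal} if to every open $U$ and
$x\in U$ one can assign an open set $H(x,U)$, with $x\in H(x,U)\subseteq U$,
so that $H(x,U)\cap H(y,V)\neq\emptyset$ implies $x\in V$ or $y\in U$
(see \cite{B,HLZ}). An utterly normal space is monotonically normal: take
$H(x,U)=\inte(B)$, where $B\in\cB(x)$ and $\cl(B)\subseteq U$. Here we show
that the converse is false.

Utter normality, and with it the problem of the converse, first appeared in
Collins's survey \cite{Co}. The earlier results are positive. Junnila and
Nyikos \cite{JN} report that the converse holds for suborderable spaces, for
compact spaces, for closed images of metric spaces, and for stratifiable
spaces which are countable unions of closed metrizable subspaces. The compact
case rests on Rudin's theorem \cite{R}; see \cite{CJN}. In \cite{JN} the
problem is singled out as being open even for $M_0$-spaces.

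We fix some terminology. All spaces are regular and $T_1$, and $w(X)$ and
$\nw(X)$ are the weight and the network weight of $X$. A family of closed sets
is \emph{closure-preserving} if the union of each of its subfamilies is closed.
An \emph{$M_0$-space} is a space with a base of clopen sets which is a
countable union of closure-preserving families (see \cite{HJ}). Such spaces
are stratifiable, and hence monotonically normal. Our results are as follows.

\begin{theorem}\label{t1.1}
{\rm(a)} There is a first countable $M_0$-space with a countable network which
is not utterly normal.

{\rm(b)} Let $X$ be separable. Then $X^\omega$ is utterly normal iff $X$ is
metrizable.

{\rm(c)} There is an $M_0$-space which is the union of a countable set and a
copy of the irrationals, and which is not utterly normal.

{\rm(d)} There is an utterly normal $M_0$-space whose square is not utterly
normal.

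{\rm(e)} There is a non-metrizable space $Y$ such that $Y^\omega$ is utterly
normal.

Moreover, the spaces in {\rm(a)} and {\rm(c)}, and the square in {\rm(d)}, do
not embed in any utterly normal space.
\end{theorem}

Part (a) answers both the general problem and its $M_0$ case. Part (b) gives
many more counter-examples, because the countable power of a stratifiable space
is stratifiable. Part (c) shows that the theorem of \cite{JN} on unions of
closed metrizable subspaces fails once a single piece is allowed not to be
closed. Part (e) shows that separability is needed in (b).

Parts (a) and (b) are deduced from the following statement.

\begin{theorem}\label{t1.2}
Let $\kappa$ be an infinite cardinal, and suppose that
$\nw(X_n)\le\kappa<w(X_n)$ for every $n\in\omega$. Then
$\prod_{n\in\omega}X_n$ does not embed in an utterly normal space.
\end{theorem}

We leave two questions unanswered.

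\begin{question}\label{q1.3}
(a) Is every subspace of an utterly normal space utterly normal? This is how
we read the remaining question in \cite{JN}. Proposition~\ref{p7.2} translates
it into a question about a single space.

(b) If $X$ is first countable and $X^\omega$ is utterly normal, must $X$ be
metrizable?
\end{question}

The closest relative of Theorem~\ref{t1.1}(b) is the theorem of Heath, Lutzer
and Zenor \cite{HLZ} that $X^\omega$ is monotonically normal iff $X$ is
stratifiable. So for separable $X$, the two normality properties of $X^\omega$
differ exactly as stratifiability and metrizability of $X$ do.

\medskip
\noindent{\bf Plan of the proof of Theorem \ref{t1.1}.}

Section~\ref{s2} isolates a property of subspaces of utterly normal spaces.
A sequence which moves in small enough steps cannot converge to a point that
was excluded at every step.

Section~\ref{s3} constructs such a forbidden sequence in a product, and thereby
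proves Theorem~\ref{t1.2}. A coordinate is moved while the next coordinate
keeps the limit excluded. The choice at each coordinate then depends on the
choice at the next one, so it cannot be made by recursion. Lemma~\ref{l3.2}
overcomes this. Section~\ref{s4} uses the same lemma for the space of Part (c).

Section~\ref{s5} constructs the magnetic base systems needed in (d) and (e),
and Section~\ref{s6} assembles the proof. Section~\ref{s7} supplies a proof of
the known fact that metrizable spaces are utterly normal, and describes the
subspaces of utterly normal spaces.

\section{A hereditary consequence of utter normality}\label{s2}

\begin{defn}\label{d2.1}
Suppose that to every open $U\subseteq Z$ and $z\in U$ there is assigned an
open neighborhood $O(z,U)$ of $z$.

(a) An \emph{$O$-chain} is a sequence $\langle(z_j,U_j):j\in\omega\rangle$ such
that for every $j$, $U_j$ is an open neighborhood of $z_j$ and
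$z_{j+1}\in O(z_j,U_j)$.

(b) $O$ is a \emph{confining operator} if every $O$-chain satisfies
\[
\cl(\{z_j:j\in\omega\})\subseteq\bigcup_{j\in\omega}U_j .
\]
\end{defn}

\begin{lemma}\label{l2.2}
Every subspace of an utterly normal space has a confining operator.
\end{lemma}

\begin{proof}
Let $Z\subseteq Z'$, and let $\cB$ be a magnetic base system for $Z'$. Closures
and interiors are taken in $Z'$. Given $U$ open in $Z$ and $z\in U$, choose
$B(z,U)\in\cB(z)$ with $Z\cap\cl(B(z,U))\subseteq U$, and set
$O(z,U)=Z\cap\inte(B(z,U))$.

Let $\langle(z_j,U_j):j\in\omega\rangle$ be an $O$-chain, let
$B_j=B(z_j,U_j)$, and let $y\in Z\setminus\bigcup_jU_j$. Then $y\ne z_0$, so
there is $B'\in\cB(y)$ with $z_0\notin\cl(B')$. We show by induction that
$z_j\notin\cl(B')$ for every $j$. Assume this for $j$. Since also
$y\notin\cl(B_j)$, the magnetic property gives $B_j\cap B'=\emptyset$. Hence
$\inte(B_j)\cap\cl(B')=\emptyset$, and so $z_{j+1}\notin\cl(B')$.

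Thus $B'$ is a neighborhood of $y$ which contains no $z_j$.
\end{proof}

\section{Products which have no confining operator}\label{s3}

Throughout this section $\kappa$ is an infinite cardinal. A family of open sets
is called \emph{small} if it has at most $\kappa$ members.

\medskip
\noindent{\bf 1. Pairs which escape a small family.}

\begin{defn}\label{d3.1}
Let $\cV$ be a family of open subsets of $X$, and let $U$ be an open
neighborhood of $a\in X$. The pair $(a,U)$ \emph{escapes} $\cV$ if no
$V\in\cV$ satisfies $a\in V\subseteq\cl(U)$.
\end{defn}

A pair which escapes $\cV$ escapes every subfamily of $\cV$.

\begin{lemma}\label{l3.2}
Let $D$ be dense in $X$, let $I$ be a set, and assume that $|D|,|I|\le\kappa$.
Suppose that for every $\iota\in I$ and every small $\cV$ we are given an open
set $W(\iota,\cV)$, and that
\[
\cV\subseteq\cV'\quad\Longrightarrow\quad W(\iota,\cV')\subseteq W(\iota,\cV).
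\]
Then there is a small $\cV$ with the following property.
\begin{itemize}
\item[$(*)$] If $\iota\in I$, $(a,U)$ escapes $\cV$ and $a\in W(\iota,\cV)$,
then there is $d\in D\cap W(\iota,\cV)$ such that $d\notin U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\iota\in I$ and $d\in D$. If some small family $\cV$ satisfies
$d\notin W(\iota,\cV)$, let $\cV_{\iota,d}$ be such a family. Otherwise let
$\cV_{\iota,d}=\emptyset$. The union $\cV_0$ of all the $\cV_{\iota,d}$ is
small. Set $W_\iota=W(\iota,\cV_0)$. By monotonicity,
\begin{equation}\label{e1}
D\cap W_\iota\subseteq W(\iota,\cV)\quad\text{for every small }\cV.
\end{equation}
Define $\cV=\cV_0\cup\{W_\iota:\iota\in I\}$, and let $\iota,a,U$ be as in
$(*)$. Then $a\in W(\iota,\cV)\subseteq W_\iota$ and $W_\iota\in\cV$. Since
$(a,U)$ escapes $\cV$, the open set $W_\iota\setminus\cl(U)$ is nonempty. So it
contains a point $d\in D$, and by (\ref{e1}), $d\in W(\iota,\cV)$.
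\end{proof}

\noindent{\bf 2. A chain whose limit is excluded at every step.}

\begin{theorem}\label{t3.3}
If $\nw(X_n)\le\kappa<w(X_n)$ for every $n\in\omega$, then
$Z=\prod_{n}X_n$ has no confining operator.
\end{theorem}

\begin{proof}
Let $O$ be any assignment as in Definition~\ref{d2.1}. We find an $O$-chain
which shows that $O$ is not confining.

We may assume that the $X_n$ are pairwise disjoint. Let $X$ be their
topological sum. Small families will consist of open subsets of $X$. Choose
dense sets $D_n\subseteq X_n$ and a network $\cN$ of $Z$, all of size at most
$\kappa$, and set $D=\bigcup_nD_n$. For $U\subseteq X_n$ write
$[U]_n=\{z\in Z:z(n)\in U\}$. For $z\in Z$ and $x\in X_n$, let $z[n\mapsto x]$
be the result of replacing the $n$-th coordinate of $z$ by $x$.

A \emph{position of order $j$} is a pair
$c=(z,\langle U_i:i\ge j\rangle)$, where $z\in Z$, $z(i)\in D_i$ for $i<j$, and
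$U_i\subseteq X_i$ is an open neighborhood of $z(i)$ for $i\geq j$. We call $z$
the \emph{point} of $c$, and $z\rest j$ the \emph{stem} of $c$. We say that $c$
escapes $\cV$ if $(z(i),U_i)$ escapes $\cV$ for every $i\ge j$. Define
\[
V(c)=\{x\in X_j: z[j\mapsto x]\in O(z,[U_{j+1}]_{j+1})\}.
\]
This is an open neighborhood of $z(j)$.

Let $t\in\prod_{i<j}D_i$, let $N\in\cN$, and let $\cV$ be small. Define
$W((t,N),\cV)$ to be the union of the sets $V(c)$, where $c$ ranges over the
positions of order $j$ which have stem $t$, escape $\cV$, and have their point
in $N$. This is an open subset of $X_j$, and it decreases as $\cV$ grows. There
are at most $\kappa$ pairs $(t,N)$. Fix a small family $\cV$ as in
Lemma~\ref{l3.2}.

\smallskip
{\bf Claim 1.} Some position of order $0$ escapes $\cV$.

It suffices to find, for every $n$, a pair $(a,U)$ with $U\subseteq X_n$ which
escapes $\cV$. Suppose that for some $n$ there is none. Let $G\subseteq X_n$ be
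open and let $a\in G$. Take an open $U\ni a$ with $\cl(U)\subseteq G$. Then
some $V\in\cV$ satisfies $a\in V\subseteq\cl(U)\subseteq G$. So $\cV$ contains
a base of $X_n$, contrary to $w(X_n)>\kappa$.

\smallskip
{\bf Claim 2.} Let $c=(z,\langle U_i:i\ge j\rangle)$ be a position which
escapes $\cV$. Then there are $d\in D_j\setminus U_j$ and a position
$c'=(z',\langle U'_i:i\ge j\rangle)$, which escapes $\cV$ and has the same stem
as $c$, such that
\[
z'\in O(z,[U_j]_j)\qquad\text{and}\qquad
z'[j\mapsto d]\in O(z',[U'_{j+1}]_{j+1}).
\]

Let $t$ be the stem of $c$. Choose $N\in\cN$ with
$z\in N\subseteq O(z,[U_j]_j)$. Then $z(j)\in V(c)\subseteq W((t,N),\cV)$, and
$(z(j),U_j)$ escapes $\cV$. By $(*)$, the set $W((t,N),\cV)$ contains a point
$d\in D_j\setminus U_j$. So $d\in V(c')$ for some position $c'$ with stem $t$
which escapes $\cV$ and whose point $z'$ is in $N$. This proves Claim 2.

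\smallskip
In the notation of Claim 2, $(z'[j\mapsto d],\langle U'_i:i\ge j+1\rangle)$ is
a position of order $j+1$ which escapes $\cV$. Its stem is the stem of $c$
followed by $d$. So starting from Claim 1 and applying Claim 2 repeatedly, we
obtain positions $(z_j,\langle U^j_i:i\ge j\rangle)$, points $z'_j\in Z$ and
points $d_j\in D_j\setminus U^j_j$ with the following properties, where
$G_j=[U^j_j]_j$.
\begin{itemize}
\item[(1)] $z_j\rest j=\langle d_0,\dots,d_{j-1}\rangle$.
\item[(2)] $z_j\in G_j$ and $z'_j\in O(z_j,G_j)$.
\item[(3)] $z'_j\in G_{j+1}$ and $z_{j+1}\in O(z'_j,G_{j+1})$.
\end{itemize}
By (2) and (3),
\[
(z_0,G_0),\ (z'_0,G_1),\ (z_1,G_1),\ (z'_1,G_2),\ (z_2,G_2),\ \dots
\]
is an $O$-chain. Let $y=\langle d_j:j\in\omega\rangle$. By (1), $z_j$ converges
to $y$. But $y\notin G_j$ for every $j$, because $d_j\notin U^j_j$. So $O$ is
not confining.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
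Apply Theorem~\ref{t3.3} and Lemma~\ref{l2.2}.
\end{proof}

Applying Theorem~\ref{t1.2} to $A^\omega$, with $\kappa=\nw(A)$, we get the
following.

\begin{cor}\label{c3.4}
If $X^\omega$ embeds in an utterly normal space, then $w(A)=\nw(A)$ for every
infinite subspace $A$ of $X$.
\end{cor}

\section{Adding countably many points to the irrationals}\label{s4}

Fix a space $S=\omega\cup\{\infty\}$ in which the points of $\omega$ are
isolated and $\infty$ has no countable neighborhood base. The sequential fan
is such a space. Note that every neighborhood of $\infty$ is clopen.

Let $Q$ be the set of all $z\in S^\omega$ which are eventually $0$ and take the
value $\infty$ at exactly two places, one even and one odd. Denote these places
by $p(z)<q(z)$. Define
\[
Z_0=\omega^\omega\cup Q\subseteq S^\omega .
\]
The set $Q$ is countable, and the subspace $\omega^\omega$ is homeomorphic to
the irrationals.

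\begin{prop}\label{p4.1}
$Z_0$ has no confining operator.
\end{prop}

\begin{proof}
Let $O$ be any assignment on $Z_0$ as in Definition~\ref{d2.1}. Write
$[U]_i=\{z\in Z_0:z(i)\in U\}$.

Let $z\in Q$, and let $U$ be a neighborhood of $\infty$. The set
$O(z,[U]_{q(z)})$ contains a basic neighborhood of $z$, which restricts only
finitely many coordinates. Hence we can choose a neighborhood $V(z,U)$ of
$\infty$, and a number $r>q(z)$ of the same parity as $p(z)$, such that for
every $k\in\omega\cap V(z,U)$,
\[
z^{U,k}:=z[p(z)\mapsto k][r\mapsto\infty]\in O(z,[U]_{q(z)}).
\]
Here $z^{U,k}\in Q$ and $p(z^{U,k})=q(z)$.

For a countable family $\cV$ of open subsets of $S$ let
\[
W(z,\cV)=\bigcup\{V(z,U):(\infty,U)\text{ escapes }\cV\}.
\]
Take $\cV$ as in Lemma~\ref{l3.2}, applied to $X=S$, $D=\omega$, $I=Q$ and
$\kappa=\aleph_0$. Since $\cV$ does not contain a neighborhood base at
$\infty$, some pair $(\infty,U_0)$ escapes $\cV$. In particular,
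$\infty\in W(z,\cV)$ for every $z\in Q$.

Let $z_0\in Q$. Suppose that $z_j\in Q$ and $U_j$ have been defined, and that
$(\infty,U_j)$ escapes $\cV$. By $(*)$, there is $k_j\in\omega\cap W(z_j,\cV)$
with $k_j\notin U_j$. Choose $U_{j+1}$ such that $(\infty,U_{j+1})$ escapes
$\cV$ and $k_j\in V(z_j,U_{j+1})$. Set $z_{j+1}=z_j^{U_{j+1},k_j}$.

Let $p_j=p(z_j)$. Then $p_j<p_{j+1}=q(z_j)$, and the pairs
$(z_j,[U_{j+1}]_{p_{j+1}})$ form an $O$-chain. The coordinates of $z_j$ below
$p_j$ belong to $\omega$ and are never changed afterwards. So $z_j$ converges
to a point $y\in\omega^\omega$, and $y(p_j)=k_j\notin U_j$ for every $j$. Hence
$y$ belongs to none of the sets $[U_{j+1}]_{p_{j+1}}$, and $O$ is not
confining.
\end{proof}

\section{Two utterly normal subspaces of powers}\label{s5}

Let $S$ be as in Section~\ref{s4}, and define
\[
Z_1=\{z\in S^\omega: z(i)=\infty\text{ for at most one }i\}.
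\]
Give $\omega\times\omega_1$ the coordinatewise partial order. Let
$T=(\omega\times\omega_1)\cup\{\infty\}$, where the points of
$\omega\times\omega_1$ are isolated, and the sets
$U_d=\{e:e\ge d\}\cup\{\infty\}$, $d\in\omega\times\omega_1$, form a
neighborhood base at $\infty$. A countable subset of $\omega_1$ is bounded, so
$T$ is not first countable. Set $Z_2=T^\omega$.

\begin{prop}\label{p5.1}
Each of $Z_1$ and $Z_2$ has a magnetic base system consisting of clopen sets.
\end{prop}

\begin{proof}
We treat the two spaces together. Let $Z$ be one of them, and let $D$ be the
set of isolated points of the corresponding factor. We define a base $\cU$ at
$\infty$, neighborhoods $G_m$ of $\infty$ for $m\in\omega$, and neighborhoods
$V(s)$ of $\infty$ for finite $s\subseteq D$.
\begin{itemize}
\item For $Z_1$: $\cU$ is the set of all neighborhoods of $\infty$,
$G_m=S\setminus\{0,\dots,m-1\}$ and $V(s)=S$.
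\item For $Z_2$: $\cU=\{U_d:d\in D\}$, $G_m=U_{(m,0)}$ and
$V(s)=T\cap\bigcap_{d\in s}U_d$.
\end{itemize}
The $G_m$ decrease to $\{\infty\}$. For $d\in D$ let $h(d)$ be the least $m$
such that $d\notin G_m$.

Given $x\in Z$ and $n\in\omega$, set
\[
s=D\cap\{x(i):i<n\},\qquad m=\max(\{n\}\cup h[s]),\qquad G=G_m\cap V(s).
\]
Let $U\in\cU$ be such that $U\subseteq G$. For $i<m$ define
\[
F_i=\begin{cases}
U&\text{if }i<n\text{ and }x(i)=\infty,\\
G&\text{if }i\ge n\text{ and }x(i)\in G,\\
\{x(i)\}&\text{otherwise,}
\end{cases}
\]
and let $B(x,n,U)=\{z\in Z: z(i)\in F_i\text{ for every }i<m\}$. These sets are
clopen, and as $n$ and $U$ vary they form a neighborhood base at $x$. Since
$s\cap G_m=\emptyset$, we have:
\begin{itemize}
\item[(1)] $x(i)\in F_i$. In the first two cases $F_i\subseteq G$, and in the
third case $F_i\cap G=\emptyset$.
\end{itemize}

Let $B=B(x,n,U)$ and $B'=B(y,n',U')$, and denote the objects associated with
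$B'$ by $s',m',G',F'_i$. Suppose that $w\in B\cap B'$. By symmetry we may
assume that either $m<m'$, or $m=m'$ and $n\le n'$. We show that $y\in B$. It
is enough to prove the following two facts.
\begin{itemize}
\item[(2)] $G'\subseteq G$.
\item[(3)] If $i<n$ and $x(i)=\infty$, then $y(i)\in U$.
\end{itemize}
Indeed, let $i<m$. If $F'_i=\{y(i)\}$, then $y(i)=w(i)\in F_i$. Otherwise, by
(1) and (2), both $y(i)$ and $w(i)$ belong to $G$. So $F_i$ meets $G$, and
$F_i$ falls under one of the first two cases. In the second case
$y(i)\in G=F_i$, and in the first case $y(i)\in F_i$ by (3).

\smallskip
{\bf Case 1.} $n\le n'$. Let $i<n$, and suppose that $x(i)\in D$. Then
$w(i)=x(i)\notin G_m$, whereas $U'\subseteq G_{m'}\subseteq G_m$. So
$y(i)\neq\infty$, and hence $y(i)=w(i)=x(i)$. It follows that
$s\subseteq s'$, which gives (2). If instead $x(i)=\infty$, then either
$y(i)=\infty$ or $y(i)=w(i)\in U$. This gives (3).

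\smallskip
{\bf Case 2.} $n'<n$. Then $m'>m\ge n>n'$. So there is $l<n'$ such that
$y(l)\in D$ and $h(y(l))=m'$. We have $w(l)=y(l)$. If $x(l)$ were in $D$, then
$x(l)=y(l)$ and $m\ge m'$. Hence $x(l)=\infty$ and $y(l)\in U$.

If $Z=Z_1$, then $G'=G_{m'}\subseteq G_m=G$, and $l$ is the only place at which
$x$ equals $\infty$. So (2) and (3) hold.

If $Z=Z_2$, then $G'\subseteq U_{y(l)}\subseteq U\subseteq G$, which gives (2).
Let $i$ be as in (3). By (1), either $y(i)=w(i)\in U$ or
$y(i)\in G'\subseteq U$. So (3) holds.
\end{proof}

\section{The counter-examples and the characterization}\label{s6}

The next facts are standard. We include the short arguments.

\begin{prop}\label{p6.1}
{\rm(a)} Every $M_0$-space is monotonically normal.

{\rm(b)} Subspaces and countable products of $M_0$-spaces are $M_0$-spaces.

{\rm(c)} $S$ is an $M_0$-space.
\end{prop}

\begin{proof}
(a) Let $\bigcup_n\cB_n$ be a clopen base of $X$, where each $\cB_n$ is
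closure-preserving. Let $g(n,x)$ be the complement of the union of those members of
$\cB_0\cup\dots\cup\cB_n$ which omit $x$. This set is open. Given an open
$U\ni x$, choose $n$ and $B\in\cB_n$ with $x\in B\subseteq U$, and set
$H(x,U)=B\cap g(n,x)$. Suppose that $H(x,U)$ meets $H(y,V)$, and that the
index $m$ chosen for $(y,V)$ is at least $n$. Then $g(m,y)$ meets $B$, so
$y\in B\subseteq U$.

(b) For subspaces take traces. For products it suffices to check that if
$\cB_i$ is a closure-preserving family of closed subsets of $X_i$ for $i<n$,
then the boxes $\prod_{i<n}B_i$, $B_i\in\cB_i$, form a closure-preserving
family. This is so because
$\prod_{i<n}\bigl(X_i\setminus\bigcup\{B\in\cB_i:z(i)\notin B\}\bigr)$ is a
neighborhood of $z$ which misses every box that omits $z$.

(c) The neighborhoods of $\infty$ form a closure-preserving family of clopen
sets, and there are only countably many other points.
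\end{proof}

The following space is a zero-dimensional variant of the classical butterfly
spaces; compare \cite{Ce}. Let $L=2^\omega\cup2^{<\omega}$. For
$s\in2^{<\omega}$ and $a\in2^\omega$ set
\[
K_s=\{x\in L:s\subseteq x\},\qquad P_a=\{a\rest m:m\in\omega\}.
\]
The points of $2^{<\omega}$ are isolated, and the sets
$K_{a\rest n}\setminus P_a$, $n\in\omega$, form a neighborhood base at $a$.

\begin{prop}\label{p6.2}
$L$ is a first countable $M_0$-space, and $\nw(L)=\aleph_0<w(L)$.
\end{prop}

\begin{proof}
The sets $K_s$, $K_s\setminus P_a$ and $\{s\}$ are clopen. For fixed $s$, the
union of a nonempty subfamily of $\{K_s\setminus P_a:s\subseteq a\}$ is
obtained from $K_s$ by removing isolated points, so it is closed. Hence $L$ is
a first countable $M_0$-space. The sets $\{s\}$ and $K_s\cap2^\omega$ form a
countable network.

Suppose that $L$ has a countable base. For $a\in2^\omega$ choose a member $V_a$
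of this base and $s_a\in P_a$ such that
$K_{s_a}\setminus P_a\subseteq V_a\subseteq L\setminus P_a$. There are $a\ne b$
with $V_a=V_b$ and $s_a=s_b$. For large $m$ we get
$b\rest m\in K_{s_a}\setminus P_a\subseteq V_b$, although
$V_b\cap P_b=\emptyset$.
\end{proof}

For Part (b) of Theorem~\ref{t1.1} we use two published results. The first is
from \cite{HLZ}, and both can be found in \cite[Section 5]{G}.

\begin{theorem}\label{t6.3}
{\rm(a)} Monotone normality is hereditary, and if $X\times(\omega+1)$ is
monotonically normal, then $X$ is stratifiable.

{\rm(b)} Every stratifiable space is paracompact and has a $\sigma$-discrete
network.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t1.1}]
(a) The space $L^\omega$ is first countable and has a countable network. By
Propositions \ref{p6.1} and \ref{p6.2} it is an $M_0$-space. By
Theorem~\ref{t1.2} it does not embed in an utterly normal space.

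(b) If $X$ is metrizable, then so is $X^\omega$, and metrizable spaces are
utterly normal (Proposition~\ref{p7.1}). Conversely, suppose that $X$ is
separable and $X^\omega$ is utterly normal. We may assume that $X$ is infinite.
Then $X\times(\omega+1)$ embeds in $X^\omega$, so $X$ is stratifiable by
Theorem~\ref{t6.3}(a). A separable paracompact space is Lindel\"of, and
discrete families in a Lindel\"of space are countable. So by
Theorem~\ref{t6.3}(b), $X$ has a countable network. By Corollary~\ref{c3.4},
$X$ has a countable base, and hence it is metrizable.

(c) By Proposition~\ref{p6.1}, $Z_0$ is an $M_0$-space. By
Proposition~\ref{p4.1} and Lemma~\ref{l2.2}, it does not embed in an utterly
normal space.

(d) $Z_1$ is an $M_0$-space, and it is utterly normal by
Proposition~\ref{p5.1}. The map
\[
(x,x')\mapsto\langle x(0),x'(0),x(1),x'(1),\dots\rangle
\]
embeds $Z_1\times Z_1$ in $S^\omega$, and its range contains $Z_0$. So
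$Z_1\times Z_1$ does not embed in an utterly normal space.

(e) Take $Y=T$ and apply Proposition~\ref{p5.1}.
\end{proof}

Some familiar spaces now turn out to be counter-examples.

\begin{cor}\label{c6.4}
The following spaces are stratifiable and not utterly normal.

{\rm(a)} The countable power of the sequential fan.

{\rm(b)} The locally convex space $C_k(\omega^\omega)$ of continuous real
functions on the irrationals, with the compact-open topology.
\end{cor}

\begin{proof}
Part (a) follows from Proposition~\ref{p6.1} and Theorem~\ref{t1.1}(b).
Gartside and Reznichenko \cite{GR} proved that $C_k(\omega^\omega)$ is
stratifiable. It is separable, and it is not metrizable because $\omega^\omega$
is not hemicompact. Since $\omega^\omega$ is homeomorphic to
$\omega\times\omega^\omega$, the space $C_k(\omega^\omega)$ is homeomorphic to
its own countable power. So Theorem~\ref{t1.1}(b) applies.
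\end{proof}

\section{Metrizable spaces, and subspaces of utterly normal spaces}\label{s7}

The next proposition is a special case of the results reported in \cite{JN}.
We prove it so that Theorem~\ref{t1.1} does not depend on an announcement.

\begin{prop}\label{p7.1}
Every metrizable space is utterly normal.
\end{prop}

\begin{proof}
For every $n$ take a well-ordered, locally finite open cover
$\{U^n_\alpha\}_\alpha$ by sets of diameter at most $2^{-n}$. The sets
$P^n_\alpha=U^n_\alpha\setminus\cl(\bigcup_{\beta<\alpha}U^n_\beta)$ are open
and pairwise disjoint. Their union is dense: if $\alpha$ is the first index for
which $U^n_\alpha$ meets an open set $G$, then
$G\cap U^n_\alpha\subseteq P^n_\alpha$. Let $\cP_n$ consist of the nonempty
sets $P^0_{\alpha_0}\cap\dots\cap P^n_{\alpha_n}$. Then $\cP_n$ is a locally
finite, pairwise disjoint open family with dense union, and $\cP_{n+1}$ refines
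$\cP_n$. Define
\[
B_n(x)=\inte\cl\Bigl(\bigcup\{P\in\cP_n:x\in\cl(P)\}\Bigr).
\]
By local finiteness, $B_n(x)$ is a neighborhood of $x$. Its diameter is at most
$2^{1-n}$.

Suppose that $n\le m$ and $B_n(x)\cap B_m(y)\ne\emptyset$. This open set meets
some $P\in\cP_m$ with $y\in\cl(P)$. Let $P\subseteq P'\in\cP_n$. The nonempty
open set $P'\cap B_n(x)$ meets some $P''\in\cP_n$ with $x\in\cl(P'')$, and
necessarily $P''=P'$. Hence $P\subseteq B_n(x)$, and $y\in\cl(B_n(x))$.
\end{proof}

Question~\ref{q1.3}(a) amounts to asking whether Condition (2) below implies
utter normality. The construction in the proof is a variant of the Alexandroff
duplicate.

\begin{prop}\label{p7.2}
For a space $X$ the following are equivalent.
\begin{itemize}
\item[{\rm(1)}] $X$ embeds in an utterly normal space.
\item[{\rm(2)}] Every $y\in X$ has a base $\cC(y)$ of closed neighborhoods, so
that the following holds. For every $x\in X$ and every neighborhood $U$ of $x$,
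some open $O\ni x$ misses every $C\in\cC(y)$ for which $y\notin U$ and
$x\notin C$.
\item[{\rm(3)}] $X$ is a closed subspace of a space which has a magnetic base
system consisting of open sets.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Assume (1), let $\cB$ be a magnetic base system for a
space containing $X$, and take closures and interiors in that space. Set
$\cC(y)=\{X\cap\cl(B):B\in\cB(y)\}$. Given $x$ and $U$, choose $B\in\cB(x)$
with $X\cap\cl(B)\subseteq U$. As in Lemma~\ref{l2.2}, $O=X\cap\inte(B)$ is as
required in (2).

Assume (2). Let $\Lambda=\{(x,C):x\in X,\ C\in\cC(x)\}$. For $(x,C)\in\Lambda$
choose $O(x,C)\subseteq C$ as in (2), with $U=C$. Let
$Z=X\cup(X\times\omega\times\Lambda)$, and let $\pi:Z\to X$ be the natural
projection. The points of $Z\setminus X$ are isolated. The basic neighborhoods
of $x\in X$ are the sets
\[
Z(x,G,n)=\pi^{-1}(G)\setminus(\{x\}\times\{0,\dots,n-1\}\times\Lambda),
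\]
where $G\ni x$ is open in $X$ and $n\in\omega$. The map $\pi$ is continuous and
the removed set is clopen. It follows that $Z$ is regular and $T_1$, and $X$ is
a closed subspace of $Z$.

For an isolated point $z\in Z\setminus X$ let $\cB(z)=\{\{z\}\}$. For $x\in X$
let $\cB(x)$ consist of the open sets
\[
B(x,C,n)=Z(x,O(x,C),n)\cup\bigl((C\setminus\{x\})\times\omega\times\{(x,C)\}\bigr),
\]
where $C\in\cC(x)$ and $n\in\omega$. They form a neighborhood base at $x$, and
\[
\pi[B(x,C,n)]\subseteq C\subseteq\cl(B(x,C,n)).
\]
The magnetic property is trivial when one of the two sets is a singleton. So
let $x\ne y$ and $w\in B(x,C,n)\cap B(y,C',n')$. The last coordinate of $w$
cannot be both $(x,C)$ and $(y,C')$. So by symmetry we may assume that
$\pi(w)\in O(x,C)$. Then $O(x,C)$ meets $C'$. Hence $y\in C$ or $x\in C'$, and
the magnetic property follows.
\end{proof}

\end{document}
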